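\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbf K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Quasiprimitive $3$-CH graphs]{A short proof of the Li--Zhou theorem on quasiprimitive $3$-connected homogeneous graphs}
\author{Claude}
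\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finite $(G,3)$-connected homogeneous graph, not complete multipartite, with $G$ quasiprimitive on the vertices. Li and Zhou proved that $G$ cannot have type HS, HC or CD, that type SD allows only four graphs, and that the other four types all occur. We give a short proof in which the types HS, HC, SD and CD are handled by a single argument. It needs neither a computer nor any classification of rank $3$ groups. The classification of finite simple groups is used once, to name the $2$-transitive groups in which a point stabiliser of the simple socle has an abelian minimal normal subgroup.
\end{abstract}
\maketitle

\section{Introduction}

In a \emph{homogeneous} graph, every isomorphism between finite induced subgraphs is the restriction of an automorphism. The finite graphs with this property were found by Gardiner~\cite{Gar76}. Few new graphs appear if the property is required only of connected subgraphs~\cite{Gar78}, or only of subgraphs with at most three vertices~\cite{CM}. A much larger class results from making both relaxations at once.

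\begin{definition}
Let $\G=(V,E)$ be a finite connected graph and let $G\leq\Aut\G$. We call $\G$ \emph{$(G,3)$-connected homogeneous}, or \emph{$(G,3)$-CH}, if every isomorphism between connected induced subgraphs with at most three vertices is the restriction of an element of $G$.
\end{definition}

For triangle-free graphs this amounts to $2$-arc-transitivity. The analogous condition on four vertices was studied in~\cite{DFPZ}. Li and Zhou~\cite{LZ} showed that $3$-CH graphs behave well under normal quotients. The basic case is therefore that in which $G$ is \emph{quasiprimitive}, meaning that all its nontrivial normal subgroups are transitive on $V$.

Praeger~\cite{P93,P97} divided the quasiprimitive groups into the types HA, AS, PA, TW, HS, HC, SD and CD. In the last four, the socle is $T^{k\ell}$ with $T$ nonabelian simple and $\ell\geq2$. A point stabiliser in the socle is the direct product of $k$ full diagonal subgroups, each spread over $\ell$ factors. Types HS and HC have $\ell=2$. Types HS and SD have $k=1$, while HC and CD have $k>1$.

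Four graphs play a special role. Let $T$ be $A_5\cong\PSL(2,4)$ or $\PSU(3,4)$, let $\{1,a,b,ab\}$ be the centre of a Sylow $2$-subgroup of $T$, and put
\begin{equation}\label{eq:graphs}
\begin{split}
\G_{T^3}&=\Cay\bigl(T^2,\{(a^t,b^t)\mid t\in T\}\bigr),\\
\G_{T^4}&=\Cay\bigl(T^3,\{(a^t,b^t,(ab)^t)\mid t\in T\}\bigr).
\end{split}
\end{equation}
Up to isomorphism these do not depend on the choice of $(a,b)$. Indeed, any two choices are related by conjugation in $T$, followed if necessary by an exchange of the first two coordinates. Our purpose is to give a simple proof of the main theorem of~\cite{LZ}.

\begin{theorem}[{Li and Zhou~\cite[Theorem~1.5]{LZ}}]\label{main}
Let $\G$ be a $(G,3)$-CH graph, neither complete nor complete multipartite, on whose vertices $G$ acts quasiprimitively.
\begin{enumerate}[{\rm(1)}]
\item The type of $G$ is not {\rm HS}, {\rm HC} or {\rm CD}.
\item If the type is {\rm SD}, then $\G\cong\G_{T^3}$ or $\G_{T^4}$, where $T=A_5$ or $\PSU(3,4)$.
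\item Each of the types {\rm HA}, {\rm AS}, {\rm PA} and {\rm TW} occurs, with $\G$ of girth $3$.
\end{enumerate}
\end{theorem}

The proof in~\cite{LZ} goes type by type. It rests on a long analysis of pairs of $2$-transitive actions, the classifications of the primitive and quasiprimitive groups of rank $3$, Aschbacher's theorem on odd transpositions, results on simple groups by Praeger--Saxl--Yokoyama and Liebeck--Saxl, and many computations in Magma. The triangle-free case is due to Praeger~\cite{P93}. Later, Jin~\cite{Jin} excluded HS, HC and CD for locally disconnected $2$-geodesic-transitive graphs, using work of Giudici, Li and Praeger on locally $s$-arc-transitive graphs. His theorem does not cover locally connected graphs or list the graphs of type SD.

None of these results is used here. We attach to each vertex a family of \emph{entries}, lying in the stabiliser $D$ of a fixed vertex in the socle, and divide the proof according to the shape of a neighbourhood. If the neighbourhood is a union of cliques, then the maximal cliques through the fixed vertex are abelian groups. Their entries form an abelian normal subgroup of a point stabiliser in a $2$-transitive group, which leaves very few possibilities. Otherwise the entries are involutions, and an elementary argument with dihedral groups gives a contradiction.

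\medskip
\noindent\textbf{Remark.} Several ingredients have earlier sources. Stabilisers in diagonal actions are viewed as centralisers in~\cite{P93,LZ}. Subgroups inside the connection set of a normal Cayley graph are studied in~\cite{DJLP} and~\cite[Section~5]{LZ}, and the latter also uses the Baer--Suzuki theorem. The families in Proposition~\ref{list} arise in a similar way in~\cite{GLP}. Step~1 in Section~\ref{sec:connected} adapts the classical argument that an imprimitive normal subgroup of a $2$-transitive group has trivial two-point stabilisers. All the examples are taken from~\cite{LZ}; we check them by hand.
\medskip

Section~\ref{sec:prelim} collects the facts that we quote, and Section~\ref{sec:entries} introduces entries. The locally connected case is excluded in Section~\ref{sec:connected}, and the locally disconnected case is settled in Section~\ref{sec:disconnected}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:proof} assembles the proof.

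\section{Preliminaries}\label{sec:prelim}

Groups and graphs are finite. We write $v\sim w$ for adjacency, $[U]$ for the subgraph induced on $U$, and $A^\#$ for the set of nonidentity elements of a group $A$. In $\Cay(R,S)$ we have $v\sim w$ if and only if $wv^{-1}\in S$. Complete graphs are counted as complete multipartite.

Fix a vertex $u$ of $\G$ and let $S=\G(u)$ be its neighbourhood. A \emph{nonadjacent pair} is an ordered pair of distinct nonadjacent vertices of $S$. A connected graph of order three has a vertex joined to the other two. Hence $\G$ is $(G,3)$-CH if and only if $G$ is vertex-transitive and
\begin{equation}\label{eq:CH}
\parbox{0.8\textwidth}{$G_u$ is transitive on $S$, on the ordered adjacent pairs in $S$, and on the nonadjacent pairs.}
\end{equation}

\begin{lemma}\label{local}
If $\G$ is $(G,3)$-CH and not complete multipartite, then one of the following holds.
\begin{enumerate}[{\rm(A)}]
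\item $[S]$ is a disjoint union of at least two complete graphs, possibly single vertices. A $G_u$-invariant equivalence relation on $S$ is equality, is universal, or has the components of $[S]$ as its classes.
\item $[S]$ contains an induced path $s\sim t\sim r$. A $G_u$-invariant equivalence relation on $S$ is equality or is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:CH}, an invariant equivalence relation is equality, the universal relation, ``equal or adjacent'', or ``equal or nonadjacent''. The third is transitive exactly when $[S]$ has no induced path of length two. Also $|S|\geq2$. So it suffices to show that $[S]$ is not complete multipartite with two or more parts (this is \cite[Lemma~7]{Gar78}).

Suppose that it is, and let $w$ be at distance two from $u$, with $w\sim s\in S$. Then $u$ and $w$ lie in the same part of $[\G(s)]$, so $w$ is adjacent to every vertex of $S$ outside the part of $s$. Repeating this with such a vertex in place of $s$ gives $\G(w)=S$. Thus $\G$ has diameter at most two and nonadjacent vertices have equal neighbourhoods. So $\G$ is complete multipartite, a contradiction.
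\end{proof}

We need three classical facts.

\begin{prop}\label{classical}
\begin{enumerate}[{\rm(1)}]
\item {\rm(Burnside; \cite[Theorem~7.8]{Isaacs})} The order of a nonabelian simple group has at least three prime divisors.
\item {\rm(Burnside; \cite[Theorem~4.1B]{DM})} A $2$-transitive group has a unique minimal normal subgroup, which is either elementary abelian, or nonabelian simple and primitive.
\item {\rm(Baer--Suzuki; \cite[Theorem~2.13]{Isaacs})} An involution of a group $D$ outside $O_2(D)$ inverts an element of odd prime order.
\end{enumerate}
\end{prop}

The only consequence of the classification of finite simple groups that we use is the following.

\begin{prop}\label{list}
Let $T$ be the nonabelian simple socle of a $2$-transitive group. Suppose that a point stabiliser $B$ in $T$ has an abelian minimal normal subgroup $A$. Then $A$ is the only minimal normal subgroup of $B$, and up to permutation isomorphism one of the following holds.
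\begin{enumerate}[{\rm(a)}]
\item $T=\PSL(d,q)$ with $d\geq3$, acting on projective points, and $A$ consists of the elations whose centre is the point fixed by $B$.
\item $T$ is $\PSL(2,q)$ with $q\geq4$, $\PSU(3,q)$ with $q\geq3$, $\Sz(q)$ with $q=2^{2n+1}\geq8$, or $\Ree(q)'$ with $q=3^{2n+1}\geq3$, in its natural action. Moreover $A\cong(\F_q,+)$, and $B$ acts on $A$ by scalar multiplications.
\end{enumerate}
\end{prop}

\begin{proof}
We read this from the list of $2$-transitive groups in \cite{Cam} or \cite[Section~7.7]{DM}. The other socles on the list are $A_n$ of degree $n\geq6$, $\mathrm{Sp}(2d,2)$ with $d\geq3$, $\PSL(2,11)$ of degree $11$, $A_7$ of degree $15$, the Mathieu groups, $HS$ and $Co_3$. In each of them $B$ is almost simple.

For $\Ree(3)'\cong\PSL(2,8)$ we have $B\cong D_{18}$ and $|A|=3$. In the remaining cases let $P=O_p(B)$, where $p$ divides $q$. Then $C_B(P)\leq P$, so every minimal normal subgroup of $B$ lies in $Z(P)$. In (a), $Z(P)$ is the stated group of elations. In (b), it is $\F_q$, and $B$ induces on it all nonzero scalars, or the nonzero squares for $\PSL(2,q)$; see \cite[Section~7.7]{DM} and \cite{Suzuki,Ward}. In every case $B$ acts irreducibly on $Z(P)$.
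\end{proof}

\section{Entries of vertices}\label{sec:entries}

The following is in force until the end of Section~\ref{sec:disconnected}.

\medskip
\noindent\textbf{Assumption.} The graph $\G$ is $(G,3)$-CH and not complete multipartite, and $G$ is quasiprimitive of type HS, HC, SD or CD.
\medskip

Write the socle as $N=\prod_{i\in I}T_i$ with $T_i\cong T$. The set $I$ is partitioned into parts $I_1,\dots,I_k$ of size $\ell\geq2$, and
\[D:=N_u=L_1\times\cdots\times L_k,\]
where $L_m\leq\prod_{i\in I_m}T_i$ projects isomorphically onto each of these factors. For $i\in I_m$, let $\pi_i\colon N\to L_m$ be the projection onto $T_i$ followed by the inverse of the projection $L_m\to T_i$. The restriction of $\pi_i$ to $D$ depends only on $m$.

Let $\cP$ be the set of ordered pairs of distinct indices from a common part. For a vertex $v=u^n$ with $n\in N$, and for $e=(i,j)\in\cP$, define the \emph{entry}
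\[v_e=\pi_i(n)^{-1}\pi_j(n)\in D.\]
This is well defined, since it is unchanged when $n$ is replaced by $dn$ with $d\in D$. Let $X_v\leq D$ be the subgroup generated by the entries of $v$. Each $g\in G_u$ permutes the $T_i$ and the $L_m$ by conjugation, so it acts on $\cP$, and $\pi_{i^g}(n^g)=\pi_i(n)^g$. Therefore
\begin{equation}\label{eq:equiv}
(v^g)_{e^g}=(v_e)^g\quad(g\in G_u),\qquad\qquad (v^d)_e=(v_e)^d\quad(d\in D).
\end{equation}

A \emph{base} is a set $I_0$ consisting of one index from each part. Given a base, $R=\prod_{j\notin I_0}T_j$ is a normal complement to $D$ in $N$, and we identify $v\in R$ with the vertex $u^v$. Then $u=1$, $\G=\Cay(R,S)$ and $R=\langle S\rangle$. The group $D$ acts on $R$ by conjugation. This action is faithful, so $D$ is faithful on $S$.

If $i\in I_0$ and $(i,j)\in\cP$, we call $v_j:=v_{(i,j)}=\pi_j(v)$ a \emph{coordinate} of $v$. The coordinates determine $v$, and $(vw)_j=v_jw_j$. They also generate $X_v$, because $v_{(j,j')}=v_j^{-1}v_{j'}$. Hence
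\begin{equation}\label{eq:stab}
D_v=C_D(X_v).
\end{equation}
Entries do not depend on the base, and any given $e\in\cP$ can be made a coordinate by choosing the base suitably.

\begin{lemma}\label{inverse}
If $s,r\in S$ and $D_s=D_r$, then either $s=r$, or {\rm(A)} holds and $s\sim r$. For every base, this applies to $r=s^{-1}$.
\end{lemma}

\begin{proof}
The relation $D_s=D_r$ is a $G_u$-invariant equivalence relation on $S$. By Lemma~\ref{local} we need only show that it is not universal. If it were, then $D_s$ would fix $S$ pointwise, so $D_s=1$. The map $d\mapsto s^d$ would then embed $D$ in $S$, compatibly with the action of $G_{us}$ on $D$ by conjugation. By Proposition~\ref{classical}(1), $D$ has elements of at least four different orders. But $G_{us}$ has at most three orbits on $S$, a contradiction.

Finally, $D_s=D_{s^{-1}}$ because $D$ acts on $R$ by automorphisms.
\end{proof}

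In case (A), each edge of $\G$ lies in a unique maximal clique, which we call a \emph{line}. The lines through $u$ are obtained by adding $u$ to the components of $[S]$.

\begin{lemma}\label{trans}
\begin{enumerate}[{\rm(1)}]
\item In case {\rm(A)}, each line $\La$ through $u$ is an elementary abelian subgroup of $R$, and $D_\La$ is transitive on $\La^\#$.
\item In both cases, $D$ is transitive on $S$, and $s_e\neq1$ for all $s\in S$ and $e\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $D$-orbits form a $G_u$-invariant partition of $S$, and they are not all singletons. So $D$ is transitive on $S$ in case (B).

In case (A), it follows that $\La\setminus\{u\}$ lies in one $D$-orbit, so $D_\La$ is transitive on it. For $s\in\La\setminus\{u\}$, the line $\La s^{-1}$ contains $1$ and $s^{-1}$. So does $\La$, by Lemma~\ref{inverse}. Hence $\La s^{-1}=\La$, and $\La$ is a subgroup. Its automorphism group is transitive on $\La^\#$, so it is elementary abelian. This proves (1).

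Each group $\pi_j(\La)$ is abelian and normalised by $D_\La$. These groups are not all trivial, and $D$ has no nontrivial abelian normal subgroup. So $D_\La\neq D$, and Lemma~\ref{local} shows that $D$ is transitive on $S$ in case (A) too.

Now make $e$ a coordinate. As $S$ generates $R$, we have $s_e\neq1$ for some $s\in S$. By transitivity and \eqref{eq:equiv}, this holds for all $s\in S$.
\end{proof}

\begin{lemma}\label{order}
Suppose that any two entries of some vertex of $S$ are equal or mutually inverse. Then, for each $e\in\cP$, the order of $s_er_e$ is the same for all nonadjacent pairs $(s,r)$.
\end{lemma}

\begin{proof}
Let $g\in G_u$. As $D$ is transitive on $S$, there is a single sign $\varepsilon=\pm1$ with $w_{e^g}=(w_e)^\varepsilon$ for all $w\in S$. By \eqref{eq:equiv},
\[(s_er_e)^g=\bigl((s^g)_e\bigr)^\varepsilon\bigl((r^g)_e\bigr)^\varepsilon,\]
and this has the same order as $(s^g)_e(r^g)_e$. Now apply \eqref{eq:CH}.
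\end{proof}

\section{There are no locally connected graphs of type HS, HC, SD or CD}\label{sec:connected}

\begin{theorem}\label{connected}
Case {\rm(B)} of Lemma~\ref{local} does not occur.
\end{theorem}

\begin{proof}
Suppose that it does. By Lemma~\ref{inverse}, $s=s^{-1}$ for every $s\in S$ and every base. So by Lemma~\ref{trans}, each set $C_e=\{s_e\mid s\in S\}$ is a conjugacy class of involutions of $D$. Two coordinates $s_j,s_{j'}$ from the same part commute, since $s_js_{j'}$ is again an entry. Coordinates from different parts commute as well. Thus $X_s$ is an elementary abelian $2$-group.

If $s,r\in S$ are adjacent, make $e$ a coordinate. Then $rs\in S$, so
\begin{equation}\label{eq:product}
s\sim r\ \Longrightarrow\ r_es_e\in C_e.
\end{equation}
In particular, $s_e$ and $r_e$ are then distinct and commute. Note also that $C_e$ generates one of the nonabelian simple groups $L_m$, so no element of $C_e$ commutes with all of $C_e$.

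\medskip
\noindent\textbf{Step 1.} \emph{For each $e\in\cP$, the map $s\mapsto s_e$ is injective on $S$.}

Put $K(s,r)=\{e\in\cP\mid s_e=r_e\}$. This set is empty for adjacent pairs. By \eqref{eq:CH} and \eqref{eq:equiv}, it has a constant size $c$ for nonadjacent pairs. Suppose that $s\neq r$ and $s_e=r_e=x$, so that $(s,r)$ is a nonadjacent pair. We obtain a contradiction by showing that $x$ commutes with $w_e$ for every $w\in S$.

This is clear if $w$ is equal or adjacent to $s$ or $r$. Otherwise $K(w,s)$ and $K(w,r)$ both have size $c$. If they coincide, then they lie in $K(s,r)$ and so equal it; hence $w_e=x$. If they differ, we use the fact that $x$ centralises $X_s$ and $X_r$. By \eqref{eq:equiv}, $K(w,w^x)$ contains $K(w,s)\cup K(w,r)$, which has more than $c$ elements. Therefore $w^x=w$, and $x$ commutes with $w_e$.

\medskip
Step 1 and \eqref{eq:stab} give
\begin{equation}\label{eq:cent}
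C_D(s_e)=D_s=C_D(X_s)\qquad(s\in S,\ e\in\cP).
\end{equation}

\noindent\textbf{Step 2.} \emph{If $s\sim r$, then $X_s$ centralises $X_r$. If $(s,r)$ is a nonadjacent pair, then $s_e$ and $r_e$ do not commute. The product of two distinct commuting elements of $C_e$ lies in $C_e$.}

Applying \eqref{eq:cent} twice shows that $s_e$ commutes with $r_e$ if and only if $X_s$ centralises $X_r$. This holds for adjacent pairs. If it held for one nonadjacent pair, it would hold for all of them by \eqref{eq:CH}, and $C_e$ would consist of commuting elements. The last assertion now follows from \eqref{eq:product}.

\medskip
\noindent\textbf{Step 3.} \emph{For each $e$, some nonadjacent pair $(s,r)$ has $s_er_e$ of odd order. For every nonadjacent pair $(s,r)$, some element of $\langle X_s,X_r\rangle$ maps $s$ to $r$.}

By Proposition~\ref{classical}(3), $s_e$ inverts an element $d\in D$ of odd prime order. Put $r=s^d$. Then $s_er_e=d^2$, so $(s,r)$ is a nonadjacent pair and $d\in\langle X_s,X_r\rangle$. By \eqref{eq:CH}, the second assertion passes from this pair to all nonadjacent pairs.

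\medskip
\noindent\textbf{Step 4.} \emph{The contradiction.}

Take an induced path $s\sim t\sim r$ in $[S]$ and put $H=\langle X_s,X_t,X_r\rangle$. By Step 2, $X_t\leq Z(H)$. Let $e\in\cP$, make it a coordinate, and put $s'=ts\in S$. Then $X_{s'}\leq H$, and $s'_e=t_es_e$ does not commute with $r_e$. So $(s,r)$ and $(r,s')$ are both nonadjacent pairs. By Step 3, some element of $H$ maps $s$ to $s'$, and hence
\begin{equation}\label{eq:h}
(s_e)^h=s_et_e\quad\text{for some }h\in H.
\end{equation}

Suppose first that all entries of $s$ are equal. By Lemma~\ref{order} and Step 3, both $s_er_e$ and $s'_er_e$ have odd order. This is absurd, because $s'_er_e=t_e\cdot s_er_e$ and $t_e$ is a central involution of $H$.

So we may choose $e,e'\in\cP$ with $s_e\neq s_{e'}$. Then $C_e\neq C_{e'}$. Indeed, if $s_{e'}=w_e$ with $w\in S$, then $D_s=D_w$ by \eqref{eq:cent}, and $w=s$ by Lemma~\ref{inverse}. Thus the involutions $x=s_e$ and $y=r_{e'}$ are not conjugate, so $xy$ has even order. The involution $z\in\langle xy\rangle$ commutes with $x$ and $y$. It therefore centralises $X_s$ and $X_r$ by \eqref{eq:cent}, and so $z\in Z(H)$.

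The element $xz$ is a reflection in the dihedral group $\langle x,y\rangle$, so it lies in $C_e$ or $C_{e'}$. By \eqref{eq:h}, $(xz)^h=xz\,t_e$. Hence $t_e$ is the product of two distinct commuting conjugates of $xz$, and by Step 2 it is conjugate to $xz$. Thus $xz\in C_e$, and Step 2 gives $z=x\cdot xz\in C_e$. Interchanging the roles of $(s,e)$ and $(r,e')$, we find that $z\in C_{e'}$ as well. This contradicts $C_e\neq C_{e'}$.
\end{proof}

\section{Locally disconnected graphs of type HS, HC, SD or CD}\label{sec:disconnected}

\begin{theorem}\label{disconnected}
In case {\rm(A)} of Lemma~\ref{local}, we have $k=1$, $\ell\in\{3,4\}$, $T\cong A_5$ or $\PSU(3,4)$, and $\G\cong\G_{T^\ell}$.
\end{theorem}

\begin{proof}
Let $\cL$ be the set of lines through $u$. By \eqref{eq:CH}, $G_u$ is $2$-transitive on $\cL$. Fix a base, a line $\La\in\cL$ and a vertex $s\in\La^\#$. For each coordinate $j$ put $A_j=\pi_j(\La)$. By Lemma~\ref{trans}, $\pi_j\colon\La\to A_j$ is an isomorphism of elementary abelian groups commuting with the action of $D_\La$, and $D_\La$ is transitive on $A_j^\#$.

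\medskip
\noindent\textbf{Step 1.} \emph{We have $k=1$, and Proposition~\ref{list} applies to $D$ acting on $\cL$.}

If $j\in I_m$, then the simple group $L_m$ does not normalise its nontrivial abelian subgroup $A_j$, so it does not fix $\La$. Every normal subgroup of $D$ is a product of some of the $L_m$, so $D$ is faithful on $\cL$. The unique minimal normal subgroup of $G_u^{\cL}$ therefore lies in $D$. By Proposition~\ref{classical}(2), it is nonabelian simple and primitive. Its centraliser in $G_u^{\cL}$ is trivial, so it equals $D$. Hence $k=1$. From now on we write $T$ for $D$, and number the coordinates $1,\dots,\ell-1$.

The maximal subgroup $T_\La$ normalises $A_j$, so $T_\La=N_T(A_j)\geq A_j$. As $T_\La$ is transitive on $A_j^\#$, the group $A_j$ is minimal normal in $T_\La$. By Proposition~\ref{list}, all the $A_j$ are equal to one group $A$, and (a) or (b) of that proposition holds. Since $\pi_1$ is injective on $\La$, we have $T_s=C_{T_\La}(s_1)$.

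\medskip
\noindent\textbf{Step 2.} \emph{Case {\rm(a)} does not occur.}

The group $T_s$ is normal in $G_{us}$, which is transitive on $\cL\setminus\{\La\}$ by \eqref{eq:CH}. So the orbits of $T_s$ on this set have equal length.

In case (a), $s_1$ is an elation with centre $\La$. The group $T_s$ stabilises the axis of $s_1$ and contains all elations with that axis. Hence the $q^{d-1}$ points off the axis form one orbit. The remaining points of $\cL\setminus\{\La\}$ number $q+\dots+q^{d-2}$, which is positive and less than $q^{d-1}$. This is a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{In case {\rm(b)}, we have $q=3$ or $4$.}

Write $q=p^f$ with $p$ prime. As $T_\La$ is transitive on $A^\#$, it induces the full group $\F_q^*$ of scalars on $A$, with kernel $T_s$. The group $G_{us}$ normalises $T_\La$, and hence $A$. So it acts by conjugation on the subring $\F_q$ of $\mathrm{End}(A)$ generated by these scalars, necessarily by field automorphisms.

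The map $t\mapsto s^t$ induces a bijection from $\F_q^*=T_\La/T_s$ to $\La^\#$, and this bijection commutes with $G_{us}$. By \eqref{eq:CH}, $G_{us}$ is transitive on $\La^\#\setminus\{s\}$. Hence $\Aut\F_q$ is transitive on $\F_q\setminus\{0,1\}$. This gives $q-2\leq f$, so $q\leq4$.

Thus either $q=3$ and $T$ is $\PSU(3,3)$ or $\Ree(3)'\cong\SL(2,8)$, or $q=4$ and $T$ is $\SL(2,4)\cong A_5$ or $\PSU(3,4)$.

\medskip
\noindent\textbf{Step 4.} \emph{We have $q=4$ and $\ell\geq3$.}

Otherwise $|A|=3$ or $\ell=2$, so any two entries of $s$ are equal or mutually inverse. Let $A'$ be the conjugate of $A$ belonging to another line in $\cL$. By Lemma~\ref{order}, all products $xy$ with $x\in A^\#$ and $y\in (A')^\#$ have the same order.

Unless $T\cong\SL(2,8)$, the groups $A$ and $A'$ are the upper and lower unitriangular subgroups of a subgroup $\SL(2,q)$ of $T$. The products
\[\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}\qquad(\lambda\in\F_q^*)\]
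have trace $2+\lambda$. Their orders are $4$ and $6$ when $q=3$, and $3$ and $5$ when $q=4$, a contradiction.

In $\SL(2,8)$, the elements $x$ and $y$ have order $3$ and trace $1$. So
\[\tr(xy)+\tr(xy^{-1})=\tr(x)\tr(y)=1.\]
Trace $0$ gives order at most $2$, and trace $1$ gives order $3$. The roots of $\xi^3+\xi+1$ give one of the orders $7$ and $9$, and the roots of $\xi^3+\xi^2+1$ give the other. Adding $1$ interchanges these two sets of roots. Hence $xy$ and $xy^{-1}$ have different orders, again a contradiction.

\medskip
Now $T$ is $A_5$ or $\PSU(3,4)$, and $A$ is the centre of a Sylow $2$-subgroup, of order $4$. The coordinates $s_1,\dots,s_{\ell-1}$ lie in $A^\#$. They are distinct, because the entries $s_j^{-1}s_{j'}$ are nontrivial. So $\ell\in\{3,4\}$, and $s=(a,b)$ or $(a,b,ab)$ with $A=\langle a,b\rangle$. Since $S=s^T$, the graph $\G=\Cay(R,S)$ is $\G_{T^\ell}$.
\end{proof}

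\section{Examples}\label{sec:examples}

We now drop the Assumption. Each graph below has girth $3$ and is not complete multipartite, and we verify \eqref{eq:CH} in each case.

\begin{exam}[HA and PA]\label{ex:grid}
Let $\G=\K_n\,\square\,\K_n$ and $G=S_n\wr S_2$, where $n\geq3$. Then $[S]\cong2\K_{n-1}$, and $G_u=S_{n-1}\wr S_2$ satisfies \eqref{eq:CH}. The group $G$ is primitive, of type HA for $n=3$ and of type PA for $n\geq5$.
\end{exam}

\begin{exam}[AS]\label{ex:kneser}
For $n\geq7$, join two $2$-subsets of an $n$-set when they are disjoint. The group $G=S_n$ is primitive of type AS. Here $S$ consists of the $2$-subsets of an $(n-2)$-set, on which $G_u$ induces $S_{n-2}$. This group is transitive on ordered pairs of $2$-subsets with a given intersection size, so \eqref{eq:CH} holds.
\end{exam}

\begin{exam}[TW]\label{ex:tw}
We use the permutations from \cite[Section~9]{LZ}:
\begin{align*}
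x&=(1\,2\,3), & y&=(1\,4\,5)(2\,6\,7),\\
\alpha&=(1\,2)(4\,6)(5\,7), & \beta&=(4\,5)(6\,7).
\end{align*}
The group $\langle x,y\rangle$ is transitive of prime degree and contains a $3$-cycle, so it is $A_7$. No automorphism of $A_7$ maps $x$ to $y$. Hence $v=(x,y)$ and $w=(y,x)$ generate $R=A_7\times A_7$. Let $S=\{v^{\pm1},w^{\pm1}\}$ and $\G=\Cay(R,S)$.

Now $\alpha$ inverts $x$ and centralises $y$, while $\beta$ does the opposite. So conjugation by $(\alpha,\beta)$ inverts $v$ and fixes $w$. Together with the exchange of the two factors, it generates a group $Q\cong D_8$ of automorphisms of $R$, acting on $S$ as $S_2\wr S_2$. We have $v\sim v^{-1}$, and $\G$ is not complete, so $[S]\cong2\K_2$. Thus $G=R\rtimes Q$ satisfies \eqref{eq:CH}.

The central involution of $Q$ is conjugation by $(\alpha\beta,\beta\alpha)$. It is not inner, since $\alpha\beta$ is odd. Every nontrivial normal subgroup of $Q$ contains it, so $Q\cap\mathrm{Inn}(R)=1$ and $C_G(R)=1$. The regular subgroup $R$ is therefore the unique minimal normal subgroup of $G$, and $G$ has type TW.
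\end{exam}

The last example is not needed for Theorem~\ref{main}. It shows that all four graphs in part (2) do arise.

\begin{exam}[SD]
Let $\G=\G_{T^\ell}$ be as in \eqref{eq:graphs}, and put $A=\langle a,b\rangle$. View the vertices as the right cosets of the diagonal subgroup in $N=T^\ell$. Then $S=s^T$, where $s$ is the coset of $(a,b,1)$ or $(a,b,ab,1)$.

The group $\langle S\rangle$ is a subdirect subgroup of $T^{\ell-1}$ normalised by the diagonal action of $T$. If it were proper, two coordinates would be linked by an automorphism of $T$ commuting with all inner automorphisms, that is, by the identity. As $a,b,ab$ are distinct, $\G$ is connected.

In a subgroup $\SL(2,4)$ containing $A$, choose $h$ of order $3$ with $a^h=b$ and $b^h=ab$, and choose an involution $w$ inverting $h$. Then $\La=\{1,s,s^h,s^{h^2}\}$ is a subgroup of $T^{\ell-1}$, hence a clique. The set $S$ is the disjoint union of the conjugates of $\La^\#$, one for each conjugate of $A$.

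The group $\Aut(T)\times S_\ell$ acts on the cosets and fixes $u$. Any of its elements that maps $s$ into $S$ preserves $S$, and so is an automorphism of $\G$. A suitable $3$-cycle $\rho$ on the first three places maps $s$ to $s^h$. If $\ell=4$, the double transpositions fix $s$. Let $\varphi\in\Aut(T)$ be a conjugate of the Frobenius automorphism that interchanges $a$ and $b$. Then $\tau=\varphi\cdot(1\,2)$ fixes $s$ and interchanges $s^h$ with $s^{h^2}$. The group $G=N\langle A_\ell,\tau\rangle$ is quasiprimitive of type SD.

Besides $\tau$, the group $G_{us}$ contains the Sylow $2$-subgroup of $T$ with centre $A$, which is transitive on the other conjugates of $\La$. It also contains $\rho h^{-1}$. This element maps $s^t$ to $s^{hth^{-1}}$ for $t\in T$, so it permutes the three points of $(\La^\#)^w$ cyclically. Hence the orbits of $G_{us}$ on $S$ are $\{s\}$, $\La^\#\setminus\{s\}$ and $S\setminus\La$. As $\G$ is not complete, the last orbit consists of nonneighbours of $s$, and \eqref{eq:CH} holds.
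\end{exam}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Suppose that $G$ has type HS, HC, SD or CD. By Lemma~\ref{local} and Theorem~\ref{connected}, case (A) holds. Theorem~\ref{disconnected} then gives $k=1$, which rules out HC and CD, and $\ell\geq3$, which rules out HS. It also identifies $\G$ as one of the four graphs in \eqref{eq:graphs}. This proves (1) and (2). Part (3) follows from Examples~\ref{ex:grid}--\ref{ex:tw}. \qed

\end{document}
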